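\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\isom}{\overset{\sim}{\rightarrow}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
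\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}

\title{Trianguline representations and automorphisms of $p$-adic Galois groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every $p$-adic representation of the Galois group of a $p$-adic field becomes trianguline after restriction to an open subgroup and composition with an automorphism of that subgroup. We classify $p$-adic representations up to abstract isomorphisms between open subgroups of $G_{\Qp}$, by a Lie algebra together with a linear form on its second cohomology. We then determine exactly which classes contain a crystalline representation. There is no restriction on $p$, on the dimension or on the residual representation.
\end{abstract}

\maketitle
\pagestyle{plain}
\footnote{2020 Mathematics Subject Classification 11F80 (primary), 11S20, 11S25 (secondary).
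Keywords: $p$-adic Hodge theory, trianguline representations, automorphisms of Galois groups.}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction.}
\subsection{Background.}
Let $K$ be a finite extension of $\Qp$ and let $G_K$ be its absolute Galois group. Through a sufficiently general crystalline point of an $n$-dimensional deformation problem for $G_K$ there pass $n!$ families of trianguline representations. Their tangent spaces span the whole tangent space. This was proved by Chenevier for $K=\Qp$ ([Ch11]) and by Nakamura for all $K$ ([Na10]), who used the $B$-pairs of [Be08]. These families form the infinite fern, and they are the reason why crystalline points are Zariski dense. Density was proved in growing generality in [Co08], [Ki10], [Ch13] and [Na14], and for all residual representations in [BIP23].

Nevertheless most representations are not trianguline. For $n\geq 2$ the fern is a countable union of pieces of positive codimension. Now the deformation space depends only on the profinite group $G_K$, whereas the fern is defined by means of the field $\bar K$. The group has many automorphisms which do not come from the field ([JW82], [Gr23]), and each of them moves the fern to a new one. This suggests a question which goes beyond Zariski density. Which representations actually lie on one of these ferns? Equivalently, what does it imply about a homomorphism of profinite groups that it is trianguline, or crystalline?

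Earlier results show that automorphisms can destroy these properties. An isomorphism of Galois groups which preserves all Hodge--Tate representations comes from an isomorphism of fields, by work of Mochizuki and Hoshi ([Mo97], [Ho13]). Hoshi, Nishio and Kondo have given particular Hodge--Tate representations, abelian or of dimension two, which cease to be Hodge--Tate after an automorphism ([Ho24], [Ni25], [Ko26]). In this article we go in the opposite direction, and we answer the question above for all representations, up to finite extension of $K$.

There is an analogue for surfaces. Gallo, Kapovich and Marden determined which representations of a surface group are monodromies of projective structures when the complex structure is allowed to vary ([GKM00]). For a fixed complex structure these monodromies form a thin set, but in total they give every non-elementary representation which lifts to $\mathrm{SL}_2(\mathbb{C})$.

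\subsection{Overview.}
Let $E$ be a finite extension of $\Qp$. Our first main theorem has no hypothesis (Theorem \ref{main1}).

\begin{thm}\label{A}
Let $\rho:G_K\to\GL(V)$ be any $E$-representation. There are a finite extension $L$ of $K$ and an automorphism $\alpha$ of the profinite group $G_L$ such that $\rho\circ\alpha$ is trianguline. More precisely, after a finite extension of $E$, every irreducible constituent of $\rho\circ\alpha$ is a crystalline representation twisted by a character.
\end{thm}

If $E=\Qp$ and the Lie algebra of the image contains $\mathfrak{sl}(V)$, then $\rho\circ\alpha$ can even be made benign in the sense of [Na10], up to a twist (Corollary \ref{benign}). To state the finer results we use the following notion.

\begin{defn}
Two $E$-representations $\rho$ of $G_K$ and $\rho'$ of $G_{K'}$ are \emph{commensurable} if there are finite extensions $L/K$, $L'/K'$ and an isomorphism of profinite groups $\alpha:G_{L'}\isom G_L$ such that $\rho\circ\alpha$ is isomorphic to $\rho'|_{G_{L'}}$.
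\end{defn}

Let $\chi$ be the cyclotomic character, and let $u:G_{\Qp}\to\Zp$ be the unramified homomorphism sending Frobenius to $1$. We put
$$\tilde\rho:=(\rho,\chi,u):G_K\to \GL(V)\times\Zp^{\times}\times\Zp .$$
Let $\fh(\rho)$ be the $\Qp$-Lie algebra of the image of $\tilde\rho$. It acts on $\Qp(1)$ through the second factor. Pulling back to Galois cohomology and taking the normalized local invariant gives a linear form (see \S 3.1)
$$c(\rho):\HH^2(\fh(\rho),\Qp(1))\to\Qp .$$

In \S 2 we construct automorphisms of $G_K$ from local Tate duality. In \S 3 we deduce that these two invariants are complete (Theorem \ref{class}).

\begin{thm}\label{B}
Two $E$-representations $(\rho,V)$ and $(\rho',V')$ are commensurable if and only if some $E$-linear isomorphism $V\isom V'$ carries $\fh(\rho)$ to $\fh(\rho')$ and carries $c(\rho)$ into $\Zp^{\times}c(\rho')$.
\end{thm}

In \S 4 we find which invariants belong to crystalline representations. Let $\fri\subseteq\fh(\rho)$ be the Lie algebra of the image of inertia. Suppose that it is the Lie algebra of a connected algebraic $\Qp$-subgroup $\bI$ of $\GL(V)\times\mathbb{G}_m$. We then write $\nu:\bI\to\mathbb{G}_m$ for the second projection, $\bU$ for the unipotent radical, $\bM$ for a Levi subgroup, $\fm$ for the Lie algebra of $\bM$, and $\bS$ for the torus $\bM/\bM^{\mathrm{der}}$. The second main theorem is the following (Theorem \ref{main2}).

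\begin{thm}\label{C}
An $E$-representation $\rho$ is commensurable with a crystalline representation if and only if the following conditions hold.
\begin{itemize}
\item[(C1)] The algebra $\fri$ is algebraic, and there is $\mu\in X_*(\bS)$ with $\langle\nu,\mu\rangle=1$ whose Galois conjugates span $X_*(\bS)\otimes\mathbb{Q}$.
\item[(C2)] No character $\nu^k$ with $k\leq 0$ occurs in the representation $\bU^{\mathrm{ab}}$ of $\bM$.
\item[(C3)] The form $c(\rho)$ vanishes on the image of the relative cohomology group $\HH^2(\fh(\rho),\fm;\Qp(1))$.
\end{itemize}
\end{thm}

Each condition comes from a classical theorem. Condition (C1) is Sen's theorem on the image of inertia. Condition (C2) comes from the absence of ramified crystalline extensions of $\Qp$ by $\Qp(k)$ for $k\leq0$. Condition (C3) comes from the orthogonality of the Bloch--Kato groups $\HH^1_f$, and it is the condition which fails for a Tate curve. Theorem \ref{C} says that, up to finite extension, being crystalline has no other group-theoretic consequence. For example, every semisimple Hodge--Tate representation is commensurable with a crystalline one (Corollary \ref{HT}).

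The field $L$ depends on $\rho$, and we make no claim about a fixed base field. We also do not give the analogue of Theorem \ref{C} for de Rham representations which are not semisimple.

Several ideas of the proof come from elsewhere. Surjections of surface groups of large genus onto a finite group were classified by their fundamental classes in [DT06], and \S 2 is an arithmetic counterpart of this. It is also related to the successive approximations behind the structure theorem of [JW82], which we do not use. In \S 4.2 we use the filtered isocrystals with additional structure of [RZ96], and we treat the associated torsor as in [RZ96] and [Wi97]. The use of filtrations in general position over a ramified field follows [FR05]. In \S 4.3 we use the non-abelian form of the Bloch--Kato exponential, which goes back to the work of Kim ([Kim09]).

\subsection*{Notation.}
All $p$-adic fields are finite extensions of $\Qp$ inside a fixed $\bar{\mathbb{Q}}_p$. For such a field $K$ we write $d_K:=[K:\Qp]$, $K_0$ for the maximal unramified subfield and $I_K$ for the inertia group. Homomorphisms and cochains of topological groups are continuous. The Frattini subgroup of a pro-$p$ group $P$ is $\Phi(P)$.

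We fix a generator of $\Zp(1)$ and put $\Omega:=(\Qp/\Zp)(1)$. We write $\inv_K$ for both $\HH^2(G_K,\Omega)\isom\Qp/\Zp$ and $\HH^2(G_K,\Qp(1))\isom\Qp$. Corestriction preserves the invariant, and restriction multiplies it by the degree. We use local Tate duality and the topological finite generation of $G_K$ ([NSW08, Ch.~VII]). If $K$ contains a primitive $2p$-th root of unity $\zeta_{2p}$, then $\dim\HH^1(G_K,\Fp)=d_K+2$, and $\Gamma_K:=(\chi,u)(G_K)$ is isomorphic to $\Zp^2$.

For an $E$-vector space $V$, we regard the group $\GL(V)$ of $E$-linear automorphisms as an algebraic group over $\Qp$. The Hodge--Tate weight of $\Qp(1)$ is $1$. We put $B_e:=B_{\cris}^{\varphi=1}$, so that $B_e+B_{\dR}^+=B_{\dR}$ and $B_e\cap B_{\dR}^+=\Qp$. A representation is trianguline if, after a finite extension of $E$, its $B$-pair is a successive extension of $E$-$B$-pairs of rank one. Whether a representation is crystalline depends only on its restriction to inertia ([Fo94, \S 5.1]).

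\section{Fundamental classes.}

\subsection{Lifting homomorphisms.}
In this section every profinite group $Q$ carries a character $Q\to\Zp^\times$, through which it acts on $\Omega$. For $G_K$ the character is $\chi$. All homomorphisms are required to respect these characters.

\begin{defn}
We put $Z(Q):=\Hom(\HH^2(Q,\Omega),\Qp/\Zp)$, a covariant functor of $Q$. The \emph{fundamental class} of $f:G_K\to Q$ is $[f]:=\inv_K\circ f^*\in Z(Q)$.
\end{defn}

Let $\pi:Q_1\to Q$ be a surjection whose kernel $A$ is a finite elementary abelian $p$-group, and put $A^D:=\Hom(A,\Omega)$. We call $\pi$ \emph{linear} if the restriction $\HH^2(Q_1,\Omega)\to\HH^2(A,\Omega)$ is zero. In that case the Hochschild--Serre spectral sequence gives an exact sequence
\begin{equation}\label{HS}
\HH^2(Q,\Omega)\xrightarrow{\pi^*}\HH^2(Q_1,\Omega)\xrightarrow{\ b\ }\HH^1(Q,A^D).
\end{equation}

\begin{lemma}\label{linear}
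The map $\pi$ is linear in each of the following cases.
\begin{itemize}
\item[(1)] $A$ has order $p$.
\item[(2)] There is a closed pro-$p$ subgroup $P$ of $Q_1$ such that $A$ is central in $P$ and $A\subseteq\Phi(P)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mathcal{E}$ be an extension of $Q_1$ by $\Omega$. The inverse image $\tilde A$ of $A$ is a central extension of $A$ by $\Omega$. Since $\Omega$ is divisible, it splits if $\tilde A$ is abelian. This is clear in case (1).

In case (2), let $a\in A$. By divisibility it has a lift $y\in\tilde A$ with $y^p=1$. For $g\in\mathcal{E}$ above $P$ we have $gyg^{-1}=\omega(g)y$ with $\omega(g)\in\Omega[p]$. The group $P$ acts trivially on $\Omega[p]$, so $\omega$ is a homomorphism. It is trivial on $\Omega$, so it factors through $P/\Phi(P)$ and vanishes on $\tilde A$. Thus $y$ is central in $\tilde A$, and $\tilde A$ is abelian.
\end{proof}

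\begin{lemma}\label{step}
Let $\pi$ be linear, let $f:G_K\to Q$ be surjective, and let $z\in Z(Q_1)$ satisfy $\pi_*z=[f]$. Then $f$ has a lift $f_1:G_K\to Q_1$ with $[f_1]=z$. The number of such lifts is $\sharp Z^1(G_K,A)/\sharp\mathrm{Im}(b)$, where $Z^1$ denotes the group of cocycles.
\end{lemma}
\begin{proof}
Let $e\in\HH^2(Q,A)$ be the class of $Q_1$. For $m\in\HH^0(G_K,A^D)=\HH^0(Q,A^D)$ we have
$$\inv_K(m\cup f^*e)=z(m\cup\pi^*e)=0.$$
By Tate duality $f^*e=0$, so some lift $f_1$ exists. All lifts are of the form $af_1$ with $a\in Z^1(G_K,A)$. We claim that, for a suitable sign convention in (\ref{HS}),
\begin{equation}\label{twist}
(af_1)^*x=f_1^*x+f^*b(x)\cup a\qquad\text{for all }x\in\HH^2(Q_1,\Omega).
\end{equation}
Let $\mathcal{E}$ be the extension with class $x$, and let $s:A\to\mathcal{E}$ be a splitting over $A$. For $\tilde g\in\mathcal{E}$ with image $g\in Q$ we can write $\tilde g s(v)\tilde g^{-1}=b_g(gv)s(gv)$ with $b_g\in A^D$. The cocycle $g\mapsto b_g$ represents $b(x)$. Choose a continuous map $F:G_K\to\mathcal{E}$ above $f_1$, and write $F(g)F(h)=w(g,h)F(gh)$. Then $F'(g):=s(a_g)F(g)$ lies above $af_1$, and
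$$F'(g)F'(h)=b_{f(g)}(ga_h)\,w(g,h)\,F'(gh).$$
This proves (\ref{twist}).

The difference $z-[f_1]$ vanishes on the image of $\pi^*$. By (\ref{HS}) it is a character of $\mathrm{Im}(b)$. Since $f$ is surjective, $f^*:\HH^1(Q,A^D)\to\HH^1(G_K,A^D)$ is injective. So by Tate duality the cup product maps $Z^1(G_K,A)$ onto the character group of $\mathrm{Im}(b)$. By (\ref{twist}), the lifts with class $z$ correspond to one fibre of this map.
\end{proof}

\begin{lemma}\label{count}
In Lemma \ref{step}, assume that $\zeta_{2p}\in K$, that $Q_1$ is a pro-$p$ group and that $A$ has order $p$. Then the number of surjective lifts of $f$ with class $z$ depends only on $K$, $\pi$ and $z$, and not on $f$. It is positive if $d_K\geq2\dim\HH^1(Q,\Fp)$.
\end{lemma}
\begin{proof}
The modules $A$ and $A^D$ are trivial, so there are $p^{d_K+2}/\sharp\mathrm{Im}(b)$ lifts with class $z$. A lift which is not surjective is $s\circ f$ for a unique homomorphic section $s$ of $\pi$. Its class is $s_*[f]=s_*\pi_*z$. Hence the number of non-surjective lifts with class $z$ does not depend on $f$ either. For the last assertion, note that both $\sharp\mathrm{Im}(b)$ and the number of sections are at most $\sharp\HH^1(Q,\Fp)$.
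\end{proof}

\subsection{Automorphisms of $G_K$.}
In this subsection we assume that $\zeta_{2p}\in K$. A \emph{group over $\Gamma_K$} is a profinite group with a surjection onto $\Gamma_K$. It acts on $\Omega$ through $\chi$. We call an automorphism of $G_K$ \emph{special} if it preserves $\chi$ and $u$ and acts trivially on $\HH^2(G_K,\Omega)$.

\begin{thm}\label{trans}
Let $H$ be a pro-$p$ group over $\Gamma_K$. Let $f,f':G_K\to H$ be surjections over $\Gamma_K$ with $[f]=[f']$. Then $f'=f\circ\alpha$ for a special automorphism $\alpha$ of $G_K$.
\end{thm}
\begin{proof}
Put $G:=G_K$, and regard $H$ as a quotient of $G$ by means of $f$. We lift $f'$ to larger and larger quotients of $G$, keeping its class equal to that of the projection.

\emph{Step 1: the maximal pro-$p$ quotient $q:G\to G(p)$.} Write $G(p)=\varprojlim Q_i$, where $Q_0=H$ and each $Q_{i+1}\to Q_i$ has kernel of order $p$. Let $q_i:G\to Q_i$ be the projections, and put $\beta_0:=f'$. Suppose that $\beta_i:G\to Q_i$ is a surjection with $[\beta_i]=[q_i]$. The map $q_i$ has a surjective lift with class $[q_{i+1}]$, namely $q_{i+1}$. By Lemma \ref{count}, so does $\beta_i$. In the limit we get a surjection $\beta:G\to G(p)$ which lifts $f'$ and satisfies $[\beta]=[q]$. It is a map over $\Gamma_K$.

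\emph{Step 2: the Frattini quotient of wild inertia.} Let $P\subseteq G$ be the wild inertia group, and let $\Delta$ be the kernel of $u$ on $G/P$. The order of $\Delta$ is prime to $p$. Hence $X:=P/\Phi(P)$ is a direct sum of $G$-modules $X^\Delta\oplus X'$, where $X'$ has no non-zero $\Delta$-coinvariants. Put $R:=(G/\Phi(P))/X^\Delta$, with projection $r:G\to R$. The kernel $S$ of $u$ on $R$ is an extension of $\Delta$ by $X'$, so it has no non-trivial pro-$p$ quotient. By Goursat's lemma, both maps
$$(q,r),\ (\beta,r):G\to Q:=G(p)\times_{u(G)}R$$
are surjective.

We show that they have the same class. The group $Q':=\Gamma_K\times_{u(G)}R$ is a quotient of $Q$, and both groups contain $S$ as a normal subgroup. We have $\HH^1(S,\Omega)=0$ and $\HH^3(\Gamma_K,\Omega)=0$. Therefore $\HH^2(Q',\Omega)$ maps onto $\HH^2(S,\Omega)^{Q'}=\HH^2(S,\Omega)^{Q}$. Moreover a class in $\HH^2(Q,\Omega)$ which vanishes on $S$ comes from $Q/S=G(p)$. So $\HH^2(Q,\Omega)$ is generated by classes from $Q'$ and from $G(p)$. The two maps to $Q'$ are equal and $[\beta]=[q]$, which gives the claim.

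Next we show that the kernel $N_0$ of $(q,r)$ lies in $\Phi(P)$. The kernel of $u$ on $G':=(G/\Phi(P))/X'$ is a central extension of $\Delta$ by $X^\Delta$, hence is $X^\Delta\times\Delta$. So $G'/\Delta$ is a pro-$p$ quotient of $G$ into which $X^\Delta$ injects. The image of $N_0$ in $G/\Phi(P)$ lies in $X^\Delta$ and dies in every pro-$p$ quotient, so it is trivial.

\emph{Step 3: the rest of wild inertia.} Choose closed normal subgroups $N_0\supseteq N_1\supseteq\cdots$ of $G$ with trivial intersection, such that each $N_i/N_{i+1}$ is a finite simple $\Fp[G]$-module. The normal pro-$p$ group $P$ acts trivially on such a module, and $N_i/N_{i+1}\subseteq\Phi(P/N_{i+1})$. By Lemma \ref{linear}(2), the map $G/N_{i+1}\to G/N_i$ is linear. By Lemma \ref{step} we can lift $(\beta,r)$ step by step, with the class of the projection at each step. Each lift is surjective. Indeed, its image meets $P/N_{i+1}$ in a subgroup which generates $P/N_{i+1}$ modulo the Frattini subgroup, so the image contains $P/N_{i+1}$.

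In the limit we obtain a surjection $\alpha:G\to G$ with $f\circ\alpha=f'$ and $[\alpha]=[\mathrm{id}]$. It is bijective because $G$ is topologically finitely generated.
\end{proof}

We shall also need to put two quotients of $G_K$ in general position.

\begin{prop}\label{general}
Let $f:G_K\to H$ and $f':G_K\to H'$ be surjections over $\Gamma_K$ onto pro-$p$ groups. Assume that $Q:=H\times_{\Gamma_K}H'$ is generated by at most $d_K/2$ elements. Then there is a special automorphism $\alpha$ such that $(f\circ\alpha,f'):G_K\to Q$ is surjective.
\end{prop}
\begin{proof}
We first show that $\HH^2(H,\Omega)\oplus\HH^2(H',\Omega)\to\HH^2(Q,\Omega)$ is injective. Let $(x,x')$ be in the kernel, and put $N':=\mathrm{Ker}(H'\to\Gamma_K)=\mathrm{Ker}(Q\to H)$. Then $x'$ vanishes on $N'$, so it defines a class in $\HH^1(\Gamma_K,\Hom(N',\Omega))$. The inflation of this class to $H$ is zero, because the pullback of $x'$ to $Q$ comes from $H$. Inflation is injective on $\HH^1$, so $x'$ comes from $\HH^2(\Gamma_K,\Omega)$. Since $\Gamma_K\simeq\Zp^2$, this last group is the group of coinvariants of $\Omega$, which is zero. Hence $x'=0$, and by symmetry $x=0$.

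It follows that some $z\in Z(Q)$ has images $[f]$ and $[f']$. Write $Q\to H'$ as a limit of extensions with kernels of order $p$. By Lemma \ref{count}, $f'$ lifts to a surjection $(f'',f'):G_K\to Q$ with class $z$. Then $[f'']=[f]$, and Theorem \ref{trans} gives $f''=f\circ\alpha$.
\end{proof}

\section{Commensurable representations.}

\subsection{The invariants.}
We use the following facts on a compact $p$-adic Lie group $H$ with Lie algebra $\fh$ ([La65, Ch.~V], [DDMS99]). The minimal numbers of generators of the closed subgroups of $H$ are bounded. The groups $\HH^i(H,T)$ are finitely generated over $\Zp$ when $T$ is. For a $\Qp$-representation $M$ there is an isomorphism
$$\varinjlim_{H'}\HH^i(H',M)\isom\HH^i(\fh,M),$$
where $H'$ runs over the open subgroups. It is compatible with cup products and with connecting maps.

\begin{defn}
Let $\rho$ be an $E$-representation of $G_K$ and let $x\in\HH^2(\fh(\rho),\Qp(1))$. Represent $x$ by a class on an open subgroup $H'$ of $\tilde\rho(G_K)$, and choose $L$ with $\tilde\rho(G_L)\subseteq H'$. We put
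$$c(\rho)(x):=d_L^{-1}\,\inv_L(\tilde\rho^*x).$$
\end{defn}

This is independent of the choices. Neither $\fh(\rho)$ nor $c(\rho)$ changes when $K$ is enlarged.

Let $\alpha:G_{L'}\isom G_L$ be any isomorphism. It preserves the degree over $\Qp$, the cardinality of the residue field, the cyclotomic character, the inertia group and the Frobenius class ([Mo97, \S 1], [Mo04, Proposition 1.2.1]). In particular $\chi\circ\alpha=\chi$ and $u\circ\alpha=u$. We define $w(\alpha)\in\Zp^\times$ by $\inv_{L'}\circ\alpha^*=w(\alpha)\,\inv_L$, where $\alpha^*$ is the identity on the coefficients.

\begin{lemma}\label{invariance}
We have $\fh(\rho\circ\alpha)=\fh(\rho)$ and $c(\rho\circ\alpha)=w(\alpha)c(\rho)$. If $\alpha$ is conjugation by $g\in G_{\Qp}$, then $w(\alpha)=\chi(g)$.
\end{lemma}
\begin{proof}
Since $\alpha^*$ commutes with corestriction, $w(\alpha)$ does not change when $\alpha$ is restricted to an open subgroup. The first assertion now follows from the definitions and the facts just recalled. For the second, conjugation by $g$ preserves the invariant when it is combined with the action of $g^{-1}$ on the coefficients.
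\end{proof}

\subsection{Classification.}
We call $\rho$ and $\rho'$ \emph{independent} if the Lie algebra of the image of $(\tilde\rho,\tilde\rho')$ is the whole fibre product $\fh(\rho)\times_{\Qp^2}\fh(\rho')$. Here $\Qp^2$ is the Lie algebra of $\Zp^\times\times\Zp$.

\begin{prop}\label{indep}
Let $\rho,\rho':G_K\to\GL(V)$ be independent, with $\fh(\rho)=\fh(\rho')$ and $c(\rho)=c(\rho')$. Then there are a finite extension $L/K$ and an automorphism $\alpha$ of $G_L$ with $\rho\circ\alpha=\rho'|_{G_L}$.
\end{prop}
\begin{proof}
Let $H$ be a pro-$p$ group which is open in both $\tilde\rho(G_K)$ and $\tilde\rho'(G_K)$. Let $J\subseteq H\times H$ be the group of pairs with the same image in $\Zp^\times\times\Zp$. If $H$ is small enough, then $J$ is an open subgroup of the image of $(\tilde\rho,\tilde\rho')$, by independence. Let $G_L$ be its inverse image. By shrinking $H$ we may assume that $\zeta_{2p}\in L$ and that $J$ is generated by at most $d_L$ elements. Both $\tilde\rho$ and $\tilde\rho'$ map $G_L$ onto $H$.

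Since $c(\rho)=c(\rho')$, the fundamental classes of these two surjections agree on the image of $\HH^2(H,\Qp(1))$ in $\HH^2(H,\Omega)$. The quotient by this image is the torsion subgroup of $\HH^3(H,\Zp(1))$, which is finite. So the difference of the two classes is killed by some $p^N$.

We have $\dim\HH^1(G_L,\Fp)>\dim\HH^1(J,\Fp)$. Hence there is a homomorphism $G_L\to\Fp$ which does not factor through $J$. Its kernel still maps onto $J$. Replacing $G_L$ by this kernel multiplies both fundamental classes by $p$. After $N$ such steps the classes are equal, and Theorem \ref{trans} applies.
\end{proof}

\begin{thm}\label{class}
Two $E$-representations $(\rho,V)$ and $(\rho',V')$ are commensurable if and only if some $E$-linear isomorphism $V\isom V'$ carries $\fh(\rho)$ to $\fh(\rho')$ and carries $c(\rho)$ into $\Zp^\times c(\rho')$.
\end{thm}
\begin{proof}
The condition is necessary by Lemma \ref{invariance}. Conversely, we may assume that $V=V'$ and $\fh(\rho)=\fh(\rho')$. Since $\chi(G_{\Qp})=\Zp^\times$, the same lemma allows us to assume that $c(\rho)=c(\rho')$.

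Choose $K$ containing $\zeta_{2p}$ such that both representations are defined on $G_K$ and such that $H:=\tilde\rho(G_K)$ and $H':=\tilde\rho'(G_K)$ are pro-$p$ groups. Enlarging $K$ replaces $H\times_{\Gamma_K}H'$ by a closed subgroup, so its number of generators stays bounded. Hence Proposition \ref{general} applies for large $K$. It gives a special automorphism $\alpha$ such that $\rho\circ\alpha$ and $\rho'$ are independent. Since $w(\alpha)=1$, we conclude by Proposition \ref{indep}.
\end{proof}

\begin{corollary}\label{ss}
If $\rho$ is semisimple, then $\HH^2(\fh(\rho),\Qp(1))=0$. Hence the commensurability class of $\rho$ is determined by $\fh(\rho)$.
\end{corollary}
\begin{proof}
The algebra $\fh(\rho)$ is reductive and acts non-trivially on $\Qp(1)$. So some central element acts on $\Qp(1)$ by a non-zero scalar, and all cohomology groups vanish.
\end{proof}

\begin{rem}
For instance, all homomorphisms $G_K\to\GL_2(\Qp)$ with open image and determinant $\chi$ are commensurable with each other. Among them are the Tate modules of elliptic curves with good supersingular reduction and without formal complex multiplication ([Se68, Ch.~IV, Appendix]).
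\end{rem}

\section{Crystalline representations with given invariants.}

\subsection{Necessary conditions.}
Let $\rho$ be an $E$-representation and put $\fh:=\fh(\rho)$. The algebra $\fri$ is the kernel of the third projection $\fh\to\Qp$. Assume that it is algebraic, and keep the notation $\bI=\bU\rtimes\bM$ of \S 1.2. We put $\fu:=\mathrm{Lie}(\bU)$ and $W:=\fu/[\fu,\fu]$, which we identify with $\bU^{\mathrm{ab}}$.

The group $\bM$ acts semisimply on $\fh$ and trivially on $\fh/\fri$. So we can choose an $\bM$-invariant element $F\in\fh$ whose third coordinate is $1$. The character $\nu$ is non-trivial on the connected centre of $\bM$. After subtracting a central element of $\fm$, we may therefore assume that the second coordinate of $F$ is $0$. Then
$$\fh=\fr\rtimes\fm,\qquad \fr:=\fu\oplus\Qp F,$$
and $\fr$ acts trivially on $\Qp(1)$. For an $\fh$-module $N$ which is semisimple over $\fm$, we have $\HH^j(\fh,\fm;N)=\HH^j(\fr,N)^{\fm}$.

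Let $\Theta$ be the space of linear maps $W\to\Qp(1)$ which commute with $\fm$ and with $F$. We extend them by zero on $\fm\oplus\Qp F$, and so regard them as classes in $\HH^1(\fh,\Qp(1))$. We regard $\Lambda:=\Hom(\mathrm{Lie}(\bS),\Qp)$ as a subspace of $\HH^1(\fh,\Qp)$ through $\fh/\fr=\fm$.

\begin{lemma}\label{span}
The space $\HH^2(\fh,\Qp(1))$ is spanned by the image of $\HH^2(\fh,\fm;\Qp(1))$ and the products $\lambda\cup\theta$ with $\lambda\in\Lambda$ and $\theta\in\Theta$.
\end{lemma}
\begin{proof}
We use the spectral sequence of the ideal $\fr$ ([HS53]). The algebra $\fm$ is reductive and acts semisimply, so
$$E_2^{ij}=\HH^i(\fm,\Qp)\otimes\HH^j(\fr,\Qp(1))^{\fm}.$$
The row $j=0$ is zero, because $\fm$ acts non-trivially on $\Qp(1)$. Every element of $E_2^{02}$ is the restriction of a relative class. Finally $E_2^{11}=\Lambda\otimes\Theta$, and its elements are represented by cup products.
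\end{proof}

We recall Sen's theorem ([Sen73], [Se79]). For a Hodge--Tate representation, the image of inertia is open in the $\Qp$-points of its Zariski closure. The identity component of this closure is the smallest $\Qp$-subgroup through which the Hodge--Tate cocharacter factors.

\begin{prop}\label{nec}
A Hodge--Tate representation satisfies {\rm(C1)}. A crystalline representation satisfies {\rm(C1)}, {\rm(C2)} and {\rm(C3)}, for every choice of $\bM$.
\end{prop}
\begin{proof}
Apply Sen's theorem to $V\oplus\Qp(1)$. It gives (C1), where $\mu$ is the image of the Hodge--Tate cocharacter. It also shows that $\bI$ has no quotient $\mathbb{G}_a$, which is the case $k=0$ of (C2). From now on $\rho$ is crystalline, and we enlarge $K$ whenever necessary.

Let $k<0$, and suppose that the largest quotient $W_k$ of $W$ on which $\bM$ acts by $\nu^k$ is non-zero. Choose a central element $z\in\fm$ with $d\nu(z)=1$. The ideal $\fu\oplus\Qp z$ of $\fh$ has a quotient which is an extension of $\Qp z$ by $W_k$. This extension is not split, since $[w,z]=-kw$ for $w\in W_k$. It is a subquotient of $\mathrm{End}_{\Qp}(V)\oplus\Qp$, so it is a crystalline representation of $G_K$. But all Hodge--Tate weights of $W_k$ are negative, so $\HH^1_f(G_K,W_k)=0$ by [BK90, Corollary 3.8.4]. This contradiction proves (C2).

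To prove (C3), let $x\in\HH^2(\fh,\fm;\Qp(1))$. The algebra $\fh$ acts on the coordinate ring $\Qp[\bU]$, where $\fu$ acts by translation and $\fm\oplus\Qp F$ acts by conjugation. This module is a union of finite-dimensional submodules, on which the action of $\fri$ comes from an algebraic action of $\bI$. The groups $\HH^j(\fu,\Qp[\bU])$ are the de Rham cohomology groups of an affine space, so they vanish for $j>0$. As $\fr/\fu$ has dimension one, we get $\HH^2(\fr,\Qp[\bU])=0$.

Hence there is a finite-dimensional submodule $N\subseteq\Qp[\bU](1)$ containing $\Qp(1)$ such that $x$ dies in $\HH^2(\fh,\fm;N)$. Put $M:=N/\Qp(1)$. Then $x$ is the image of some $\xi\in\HH^1(\fh,\fm;M)$ under the connecting map. In other words $x=\pm\xi'\cup\xi$, where $\xi'\in\HH^1(\fh,M^\vee(1))$ is the class of $N$. The extension $N'$ of $\Qp$ by $M$ with class $\xi$ splits over $\fm$, and $\fu$ acts nilpotently on it. So the action of $\fri$ on $N'$ also comes from $\bI$.

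For large $K$, both $N$ and $N'$ are representations of $G_K$ on which $I_K$ acts through algebraic representations of $\bI$. These are subquotients of tensor constructions on $V\oplus\Qp(1)$. Hence $N$ and $N'$ are crystalline, and $\tilde\rho^*\xi$ and $\tilde\rho^*\xi'$ lie in $\HH^1_f$. Their cup product is zero by [BK90, Proposition 3.8]. Thus $c(\rho)(x)=0$.
\end{proof}

\subsection{The reductive case.}
A homomorphism from $G_K$ to the $\Qp$-points of a linear algebraic group is called crystalline if it is so in every algebraic representation.

\begin{prop}\label{red}
Let $\bM$ be a connected reductive group over $\Qp$ with a character $\nu:\bM\to\mathbb{G}_m$. Assume that $\bS=\bM/\bM^{\mathrm{der}}$ has a cocharacter as in {\rm(C1)}. Let $W$ be a representation of $\bM$ over $\Qp$ which contains no $\nu^k$ with $k\leq0$. Then there are a $p$-adic field $K$ and a crystalline homomorphism $\rho_1:G_K\to\bM(\Qp)$ such that:
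\begin{itemize}
\item[(1)] $\nu\circ\rho_1=\chi$;
\item[(2)] $\rho_1(I_K)$ is Zariski dense in $\bM$;
\item[(3)] every irreducible constituent of $W$ has a positive Hodge--Tate weight.
\end{itemize}
\end{prop}
\begin{proof}
\emph{Step 1: the Hodge type.} Choose a maximal torus $\bT$ of $\bM$ such that $\bT\cap\bM^{\mathrm{der}}$ is anisotropic ([PR94, Theorem 6.21]). The Galois module $X_*(\bS)\otimes\mathbb{Q}$ is cyclic, so the Galois invariants of $X^*(\bT)\otimes\mathbb{Q}$ are the multiples of $\nu$. Lift the given cocharacter of $\bS$ to $\mu_0\in X_*(\bT)$.

Consider an irreducible constituent of $W$. If all its weights are multiples of $\nu$, then it is $\nu^k$ with $k\geq1$. Otherwise it has a weight $t\nu+\psi$, where $t\in\mathbb{Q}$, $\psi\neq0$, and the Galois conjugates of $\psi$ have sum zero. All conjugates of $t\nu+\psi$ are again weights of this constituent.

Choose $\mu'\in X_*(\bT)$ which pairs to zero with $\nu$, but with no root and with none of these finitely many $\psi$. Put $\mu:=\mu_0+m\mu'$ for a large integer $m$. Then $\mu$ is regular and $\langle\nu,\mu\rangle=1$. Some conjugate of each $\psi$ pairs positively with $\mu'$, so every constituent of $W$ has a weight which is positive on $\mu$. The conjugates of the image of $\mu$ span $X_*(\bS)\otimes\mathbb{Q}$, since this is a Zariski open condition on $m$ which holds for $m=0$.

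\emph{Step 2: a homomorphism into the torus.} Choose a central extension $\tilde\bM\to\bM$ by a torus such that $\tilde\bM^{\mathrm{der}}$ is simply connected ([MS82, Proposition 3.1]). Let $\tilde\bT$ be the inverse image of $\bT$, and lift $\mu$ to $\tilde\mu\in X_*(\tilde\bT)$. Let $K_1$ split $\tilde\bT$. The cocharacter $\tilde\mu$ induces a homomorphism $\mathrm{Res}_{K_1/\Qp}\mathbb{G}_m\to\tilde\bT$. Its composite with a Lubin--Tate character is a crystalline homomorphism $\rho_0$ into $\tilde\bT(\Qp)$ with Hodge--Tate cocharacter $\tilde\mu$.

The character $\nu\circ\rho_0$ is an unramified twist of $\chi$, and $\nu$ has open image on $\tilde\bT(\Qp)$. We pass to a finite extension $K$ of $K_1$ and multiply $\rho_0$ by an unramified homomorphism, so that $\nu\circ\rho_0=\chi$.

A torsor under $\tilde\bT$ becomes trivial over a finite unramified extension. So after enlarging $K$ there is $b\in\tilde\bT(K_0)$ such that
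$$D_{\cris}(N\circ\rho_0)=(N\otimes K_0,\ b\varphi,\ \mathrm{Fil}_{\tilde\mu^{-1}})$$
as tensor functors of the representation $N$ of $\tilde\bT$. The operator $(b\varphi)^{[K_0:\Qp]}$ is an element of $\tilde\bT(\Qp)$, and the image of this group in the adjoint group is compact. Hence the isocrystal $\fm\otimes K_0$ is pure of slope zero. We enlarge $K$ once more, so that $e:=[K:K_0]>(\dim\fm)^2$.

\emph{Step 3: moving the filtration.} Let $X$ be the variety of Borel subgroups of $\bM$. Since $\mu$ is regular, the conjugates of $\mathrm{Fil}_{\tilde\mu^{-1}}$ over $K$ correspond to the points $x\in X(K)$. We write them as $\mathrm{Fil}_x$, so that $\mathrm{Fil}^0_x(\fm\otimes K)$ is the Borel subalgebra $\fb_x$. Let $x_0$ be the original point.

Fix a faithful representation $N$ of $\tilde\bM$. The subisocrystals of $N\otimes K_0$ form a compact set. On it $t_N$ is locally constant, and $t_H$ is upper semicontinuous jointly in the subisocrystal and in $x$. Hence $(N\otimes K_0,b\varphi,\mathrm{Fil}_x)$ is weakly admissible for all $x$ in a $p$-adic neighbourhood $\mathcal{U}$ of $x_0$. It is then admissible by [CF00]. The same follows for all representations of $\tilde\bM$, since they are direct summands of tensor constructions on $N$.

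So each $x\in\mathcal{U}$ gives a tensor functor from representations of $\tilde\bM$ to crystalline representations of $G_K$. Its underlying fibre functor defines a class in $\HH^1(\Qp,\tilde\bM)$. On representations of $\tilde\bM/\tilde\bM^{\mathrm{der}}$ the functor does not depend on $x$, so the class becomes trivial in this quotient. By Kneser's theorem $\HH^1(\Qp,\tilde\bM^{\mathrm{der}})$ is trivial ([PR94, Theorem 6.4]), so the class itself is trivial. The functor therefore comes from a crystalline homomorphism $G_K\to\tilde\bM(\Qp)$. Let $\rho_x$ be its projection to $\bM(\Qp)$. It has the same image in $\bS(\Qp)$ as $\rho_0$, element by element, and it has Hodge type $\mu$. So it satisfies (1) and (3).

\emph{Step 4: general position.} Let $O\subseteq\fm\otimes\bar K$ be the adjoint orbit of $d\mu^{-1}$. For $h\in O$, the sum of the non-negative eigenspaces of $\mathrm{ad}(h)$ is a Borel subalgebra. This defines a map $h\mapsto x(h)$ from $O$ to $X$. For a subalgebra $\fa$ of $\fm\otimes\bar K$ put
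$$Y_{\fa}:=\{x(h)\mid h\in O\cap\fa,\ \ \fa+\fb_{x(h)}\neq\fm\otimes\bar K\}.$$
The operator $\mathrm{ad}(h)$ is semisimple and preserves $\fa$. So the tangent space of $O\cap\fa$ at $h$ lies in $[\fm\otimes\bar K,h]\cap\fa=[\fa,h]$. Its image in the tangent space of $X$ lies in $(\fa+\fb_{x(h)})/\fb_{x(h)}$. By generic smoothness we get $\dim Y_\fa<\dim X$.

The sets $Y_\fa$ form a constructible family over the variety of subalgebras, whose dimension is at most $(\dim\fm)^2$. The same holds for each Galois conjugate of $O$. Suppose that $x\in X(K)$ lies in $Y_\fa$ for a subalgebra $\fa$ defined over $K_0$. Then the $e$-tuple of conjugates of $x$ over $K_0$ lies in a fixed constructible subset of $X^e$, of dimension at most
$$(\dim\fm)^2+e(\dim X-1)<e\dim X.$$
On the other hand $\mathcal{U}$ is Zariski dense in the smooth connected variety $\mathrm{Res}_{K/K_0}X_K$. So we can choose $x\in\mathcal{U}$ which lies in no $Y_\fa$ with $\fa$ defined over $K_0$. We put $\rho_1:=\rho_x$.

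\emph{Step 5: the image.} Let $\mathbf{A}\subseteq\bM$ be the Zariski closure of $\rho_1(G_K)$. Then $\fa:=D_{\cris}(\mathrm{Lie}(\mathbf{A}))$ is a $K_0$-subalgebra of $\fm\otimes K_0$, and it is a weakly admissible subobject. The Hodge filtration is a filtration of the fibre functor $D_{\dR}$ on representations of $\mathbf{A}$. In characteristic zero such a filtration is split by a cocharacter of the automorphism group of the functor ([Sa72, IV.2.4]). The derivative of this cocharacter is an element $h\in O\cap(\fa\otimes\bar K)$ with $x(h)=x$.

By the choice of $x$, we have $\fa\otimes K+\fb_x=\fm\otimes K$. So all jumps of the filtration on the quotient $(\fm\otimes K_0)/\fa$ are non-negative. This quotient is weakly admissible of slope zero, so the jumps have sum zero, and therefore they all vanish. Thus $\fa\otimes\bar K$ contains all root spaces for the regular element $h$, and $\mathbf{A}\supseteq\bM^{\mathrm{der}}$.

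The Zariski closure of $\rho_1(I_K)$ is normal in $\mathbf{A}$ with commutative quotient, so it also contains $\bM^{\mathrm{der}}$. Its image in $\bS$ contains the image of $\mu$, hence is all of $\bS$. This proves (2).
\end{proof}

\subsection{Changing the $B_{\dR}^+$-lattice.}
To obtain the unipotent radical, we keep the $B_e$-part of a $B$-pair fixed and move its lattice. This does not affect the property of being crystalline.

\begin{lemma}\label{lattice}
Let $\bU$ be a unipotent group over $\Qp$ on which $G_K$ acts continuously by automorphisms. Assume that $\mathrm{Lie}(\bU)$ is de Rham, and put $W:=\bU^{\mathrm{ab}}$. Then every class in the image of the Bloch--Kato exponential $\exp:D_{\dR}(W)\to\HH^1(G_K,W)$ is the image of a cocycle $a:G_K\to\bU(\Qp)$ of the form
$$a(g)=y\,g(y)^{-1},\qquad y\in\bU(B_e).$$
\end{lemma}
\begin{proof}
Induction along the lower central series gives $\bU(B_{\dR})=\bU(B_e)\bU(B_{\dR}^+)$. The logarithm identifies $\bU(B_{\dR})^{G_K}$ with $D_{\dR}(\mathrm{Lie}(\bU))$, which maps onto $D_{\dR}(W)$. Let $x\in\bU(B_{\dR})^{G_K}$, and write $x=y^{-1}y'$ with $y\in\bU(B_e)$ and $y'\in\bU(B_{\dR}^+)$. Since $x$ is invariant, we have
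$$y\,g(y)^{-1}=y'g(y')^{-1}\in\bU(B_e)\cap\bU(B_{\dR}^+)=\bU(\Qp).$$
This is a continuous cocycle. By the definition of $\exp$, its class in $\HH^1(G_K,W)$ is, up to a fixed sign, the exponential of the image of $x$.
\end{proof}

\begin{prop}\label{exist}
Assume that $\rho$ satisfies {\rm(C1)}, {\rm(C2)} and {\rm(C3)} for some choice of $\bM$. Then there is a crystalline representation $\rho'$ on the same space $V$, over some $p$-adic field, with $\fh(\rho')=\fh(\rho)$ and $c(\rho')=c(\rho)$.
\end{prop}
\begin{proof}
We use the notation of \S 4.1 and put $n:=\dim W$. Take $\rho_1:G_K\to\bM(\Qp)$ as in Proposition \ref{red}. Its properties persist when $K$ is enlarged. For large $K$, the formula $\eta(g):=\exp(u(g)F)$ defines an unramified homomorphism which commutes with $\bM$ and normalizes $\bU$. The product $\rho_2:=\rho_1\eta$ is crystalline, and its last two coordinates are $\chi$ and $u$. We let $G_K$ act on $\bU$ by conjugation through $\rho_2$.

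We shall choose $v\in D_{\dR}(W)$ satisfying two conditions. For $\lambda\in\Lambda$, let $\ell_\lambda\in\HH^1(G_K,\Qp)$ be obtained by applying $\lambda\circ\log$ to the image of $\rho_1$ in $\bS(\Qp)$. The first condition is
\begin{equation}\label{match}
\inv_K(\ell_\lambda\cup\theta_*\exp(v))=d_K\,c(\rho)(\lambda\cup\theta)\qquad(\lambda\in\Lambda,\ \theta\in\Theta).
\end{equation}
A basis of $\Theta$ gives a surjection from $W$ onto a power of $\Qp(1)$. The exponential of $\Qp(1)$ has image $\HH^1_f(G_K,\Qp(1))$, which is dual to $\HH^1(G_K,\Qp)/\Qp u$ ([BK90, Example 3.9]). The map $\lambda\mapsto\ell_\lambda$ embeds $\Lambda$ in this quotient, because the image of $I_K$ in $\bS(\Qp)$ is open. Hence (\ref{match}) defines a non-empty affine $\Qp$-subspace of $D_{\dR}(W)$ of codimension $\dim\Lambda\cdot\dim\Theta$.

The second condition is
\begin{equation}\label{gen}
\pi_*\exp(v)\neq0\quad\text{for every irreducible quotient }\pi:W\to W''\text{ of the }G_K\text{-module }W.
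\end{equation}
There are at most $n$ isomorphism classes of such $W''$. By Proposition \ref{red}(2) each is a quotient of $W$ as a representation of $\bM$, so it has a positive Hodge--Tate weight. Hence $D_{\dR}(W'')/\mathrm{Fil}^0$ has dimension at least $d_K$ over $\Qp$. The kernel of $\exp$ on this space is a quotient of $D_{\cris}(W'')^{\varphi=1}$, whose dimension is at most $n$.

So for each non-zero $\pi\in\Hom_{G_K}(W,W'')$, the linear map $\pi_*\circ\exp$ has rank at least $d_K-n$. It depends linearly on $\pi$, and $\pi$ varies in a space of dimension at most $n^2$. The elements $v$ which violate (\ref{gen}) therefore lie in an algebraic subset of the $\Qp$-space $D_{\dR}(W)$ of codimension at least $d_K-n-n^2$. We take $K$ so large that this number exceeds $\dim\Lambda\cdot\dim\Theta$. Then some $v$ satisfies both conditions.

Let $a(g)=y\,g(y)^{-1}$ be a cocycle lifting $\exp(v)$, as in Lemma \ref{lattice}. Then $a\rho_2$ is a homomorphism of the form $\tilde\rho'=(\rho',\chi,u)$. The element $y$ identifies the $B_e$-representations attached to $\rho'$ and to the action of $\rho_2$ on $V$. Hence $\rho'$ is crystalline.

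Let $\mathbf{A}\subseteq\bI$ be the Zariski closure of $\tilde\rho'(I_K)$. It maps onto $\bM$. Its image in $W\rtimes\bM$ meets $W$ in a $G_K$-stable subspace $W'$. Suppose that $W'\neq W$, and let $\pi:W\to W''$ be an irreducible quotient which kills $W'$. The image of $\mathbf{A}$ in $W''\rtimes\bM$ is then a Levi subgroup, so it is conjugate to $\bM$ by an element of $W''$. This means that $\pi_*\exp(v)$ vanishes on $I_K$. By (C2) we have $(W'')^{I_K}=0$, so $\pi_*\exp(v)=0$. This contradicts (\ref{gen}).

Thus $\mathbf{A}\cap\bU$ maps onto $\bU^{\mathrm{ab}}$, and so $\mathbf{A}=\bI$. By Sen's theorem, $\fh(\rho')$ contains $\fri$. By construction it is contained in $\fri\oplus\Qp F$, and its third projection is non-zero. Hence $\fh(\rho')=\fh$.

Finally we compare the two linear forms. Both vanish on relative classes, by (C3) and by Proposition \ref{nec}. We have $\tilde\rho'^*\lambda=\ell_\lambda$ and $\tilde\rho'^*\theta=\theta_*\exp(v)$, so they agree on the products $\lambda\cup\theta$ by (\ref{match}). By Lemma \ref{span} they are equal.
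\end{proof}

\subsection{The main theorems.}

\begin{thm}\label{main2}
An $E$-representation is commensurable with a crystalline representation if and only if it satisfies {\rm(C1)}, {\rm(C2)} and {\rm(C3)}.
\end{thm}
\begin{proof}
By Lemma \ref{invariance}, the three conditions depend only on the commensurability class. So they are necessary, by Proposition \ref{nec}. They are sufficient by Proposition \ref{exist} and Theorem \ref{class}.
\end{proof}

\begin{corollary}\label{HT}
A semisimple $E$-representation is commensurable with a crystalline representation if and only if it satisfies {\rm(C1)}. In particular, every semisimple Hodge--Tate representation is commensurable with a crystalline one.
\end{corollary}
\begin{proof}
Inertia is a normal subgroup, so it acts semisimply and $\bU$ is trivial. Thus (C2) holds, and (C3) holds by Corollary \ref{ss}. The last assertion follows from Proposition \ref{nec}.
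\end{proof}

\begin{thm}\label{main1}
Let $\rho:G_K\to\GL(V)$ be any $E$-representation. There are a finite extension $L/K$ and an automorphism $\alpha$ of $G_L$ such that, after a finite extension of $E$, every irreducible constituent of $\rho\circ\alpha$ is a twist of a crystalline representation by a character. In particular $\rho\circ\alpha$ is trianguline.
\end{thm}
\begin{proof}
We enlarge $K$ and $E$ so that each constituent $V_i$ of $V$ is absolutely irreducible on every open subgroup. After enlarging $K$ again, we can write $V_i=V_i^0\otimes\delta_i$, where $\delta_i$ is a character and $\det V_i^0=1$. Let $\tau$ be the representation $\bigoplus_iV_i^0$, and let $\fg$ be the $\Qp$-Lie algebra of its image. This algebra is reductive. Its centre acts on each $V_i^0$ by scalars in $E$ of trace zero, so $\fg$ is semisimple. It is therefore the Lie algebra of a connected semisimple $\Qp$-subgroup $\mathbf{G}$ of $\prod_i\GL(V_i^0)$.

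Choose $m>\dim\fg$, and apply Proposition \ref{red} to $\bM=\mathbf{G}^m\times\mathbb{G}_m$ and $W=0$. After enlarging $K$, we get crystalline homomorphisms $\tau_1,\dots,\tau_m:G_K\to\mathbf{G}(\Qp)$. By Sen's theorem, their joint image is open in $\mathbf{G}(\Qp)^m$.

The Lie algebra of the image of $(\tau,\tau_1,\dots,\tau_m)$ is a subdirect product of semisimple algebras, so it is semisimple. Each of its simple ideals acts non-trivially in at most one $\tau_j$, and at most $\dim\fg$ of them act non-trivially in $\tau$. Hence for some $j$, the image of $(\tau,\tau_j)$ has Lie algebra $\fg\times\fg$. This algebra has no non-zero abelian quotient. It follows that
$$\fh(\tau)=\fh(\tau_j)=\fg\times\Qp^2$$
and that $\tau$ and $\tau_j$ are independent. The forms $c(\tau)$ and $c(\tau_j)$ are zero by Corollary \ref{ss}. Proposition \ref{indep} now gives $L$ and an automorphism $\alpha$ of $G_L$ with $\tau\circ\alpha=\tau_j|_{G_L}$.

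The constituents of $\rho\circ\alpha$ are thus the twists of the crystalline representations $V_i^0\circ\alpha$ by the characters $\delta_i\circ\alpha$. Crystalline representations are trianguline ([Na10, \S 4.1]). Twists and extensions of trianguline $B$-pairs are trianguline by definition. Hence $\rho\circ\alpha$ is trianguline.
\end{proof}

\begin{corollary}\label{benign}
Assume that $E=\Qp$ and that the Lie algebra of $\rho(G_K)$ contains $\mathfrak{sl}(V)$. Then $L$ and $\alpha$ can be chosen so that, after extending the coefficients and twisting by a character, $\rho\circ\alpha$ is crystalline and twisted benign in the sense of {\rm[Na10]}.
\end{corollary}
\begin{proof}
In the last proof we may keep $E=\Qp$, and then $\mathbf{G}=\mathrm{SL}(V)$. We make two further choices in the proof of Proposition \ref{red}, where now $\tilde\bM=\bM$. In Step 2, we multiply $\rho_0$ by an unramified homomorphism into $(\bT\cap\bM^{\mathrm{der}})(\Qp)$ so that no root takes a root of unity as its value on the linearized Frobenius. In Step 4, we also require $x$ to be opposite to every Borel subgroup containing $\bT$. This is a non-empty Zariski open condition, and it is stable under Galois conjugation.

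The ratios of the Frobenius eigenvalues of $\tau_j$ are then units which are not roots of unity. Its Hodge--Tate weights are distinct. At every embedding, its Hodge filtration is in general position with respect to every flag spanned by Frobenius eigenvectors. These properties persist over $L$, and they give the three conditions in the definition of a twisted benign $B$-pair.
\end{proof}

\end{document}
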